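\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\setlist[enumerate]{label=(\roman*)}

\title{On the exact speed of convergence of critical growth-fragmentation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth-fragmentation equation with homogeneous fragmentation, when a particle of size $x$ grows at speed $a_-x$ for $x<1$ and $a_+x$ for $x\ge1$, with $0<a_+<a_-$. For kernels with a density and a negative moment, Cavalli characterised the Malthusian regime and showed that convergence then takes place at some exponential rate. We determine the speed of convergence up to multiplicative constants, for every finite kernel. Locally uniformly in the initial size, the total variation distance to the asymptotic profile has the order of
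\[
\E\big[\operatorname{dist}(S_t/t,[a_+,a_-])\big],
\]
where $S$ is the compound Poisson process attached to the kernel. This yields the optimal exponential rate, which is positive exactly when the kernel has a negative moment. We also quantify the failure of the Malthusian behaviour, and extend the explicit rate to a class of general growth rates. The main tool is an inequality for the time of the infimum of a L\'evy process, which requires no regularity of the tails.
\end{abstract}

\noindent\textit{Classification MSC:} 35Q92, 47D06, 45K05, 60G51, 60J25

\section{Introduction}

Consider a population of cells or polymers in which each individual is described by its size $x>0$. The size increases at speed $c(x)$, and divisions produce fragments of size $sx$ at rate $\rho(ds)$. Throughout this work, the \emph{fragmentation kernel} $\rho$ is an arbitrary finite non-zero measure on $(0,1)$. The mean evolution of the population is given by the semigroup $(T_t)_{t\ge0}$ associated with the \emph{growth-fragmentation operator}
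\[
\mc Af(x)=c(x)f'(x)+\int_{(0,1)}\big(f(sx)-sf(x)\big)\rho(ds).
\]
We write $T_t(x,dy)$ for its kernel. One speaks of \emph{Malthusian behaviour} when there are $\alpha\in\R$, a function $h>0$ and a non-zero Radon measure $\nu$, the \emph{asymptotic profile}, such that
\begin{equation}\label{malthus}
\lim_{t\to\infty}e^{-\alpha t}T_tf(x)=h(x)\langle\nu,f\rangle
\end{equation}
for all $x>0$ and all continuous $f$ with compact support in $(0,\infty)$.

Exponential convergence to a profile has been obtained for many growth-fragmentation equations, by direct estimates \cite{PR05,LP09}, spectral theory \cite{MS16}, Feynman--Kac formulas \cite{BW18,Ber19,Cav21} and Harris's theorem \cite{CGY21}. For the operator above, linear growth is \emph{critical}, and \eqref{malthus} fails \cite{DE16,BW16}. Cavalli \cite{Cav20} considered the growth rate
\begin{equation}\label{growth}
c(x)=\begin{cases}a_-x,&x<1,\\ a_+x,&x\ge1,\end{cases}\qquad 0<a_+<a_-,
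\end{equation}
assuming that $\rho$ has a density and that
\begin{equation}\label{moment}
\int s^{-r}\rho(ds)<\infty\quad\text{for some }r>0.
\end{equation}
Set
\[
\lambda=\int(1-s)\rho(ds),\qquad \mu=-\int\log s\,\rho(ds)\in(0,\infty],\qquad\delta=a_--a_+.
\]
Theorem 1.1 of \cite{Cav20} states that \eqref{malthus} holds if and only if
\begin{equation}\label{balance}
a_+<\mu<a_-,
\end{equation}
and that in this case $e^{-\lambda t}T_tf(x)=\langle\nu,f\rangle+o(e^{-\epsilon t})$ for some $\epsilon>0$. Villemonais and Watson \cite{VW} later recovered this range of parameters within a much wider theory, which allows for general growth rates and singular kernels and gives convergence in weighted total variation. Samanta and Watson \cite{SW26} proved exponential convergence for a related model with absorption. These results do not identify the rate of convergence, and give no lower bound on the error.

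Our first purpose is to find the exact order of the error, with no assumption on $\rho$. Let $\Pi$ be the image of $\rho$ under $s\mapsto-\log s$, and let $(S_t)_{t\ge0}$ be a compound Poisson process with L\'evy measure $\Pi$, so that $\E S_t=\mu t$. Define
\[
D(t)=\E\big[\operatorname{dist}(S_t/t,[a_+,a_-])\big].
\]
Each of the two convex functions
\[
\Psi_\pm(\theta)=a_\pm\theta+\int(s^\theta-1)\rho(ds)\in(-\infty,\infty],\qquad\theta\in\R,
\]
has a unique minimiser $\theta_\pm$, and we put
\[
\gamma_\pm=-\Psi_\pm(\theta_\pm)\ge0,\qquad\gamma=\min(\gamma_+,\gamma_-).
\]
We write $\|m\|=\sup_{|f|\le1}|\langle m,f\rangle|$ for the total variation norm. The notation $F(t)\asymp G(t)$ means that $F/G$ stays between two positive constants for large $t$.

\begin{thm}\label{thm1}
Assume \eqref{growth}. The Malthusian behaviour holds if and only if \eqref{balance} holds. In that case $\alpha=\lambda$, $h=1$, $\nu$ is a probability measure, and for every $R>1$ the distance
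\[
d_R(t)=\sup_{1/R\le x\le R}\big\|e^{-\lambda t}T_t(x,\cdot)-\nu\big\|
\]
has the following properties.
\begin{enumerate}
\item $d_R(t)\asymp D(t)$, and $D(t)\to0$.
\item $t^{-1}\log d_R(t)\to-\gamma$. Moreover, $\gamma>0$ if and only if \eqref{moment} holds.
\item Under \eqref{moment}, $d_R(t)=O(t^{-3/2}e^{-\gamma t})$. If $\gamma_+\le\gamma_-$, or if $\Psi_-$ is finite in a neighbourhood of $\theta_-$, then $d_R(t)\asymp t^{-3/2}e^{-\gamma t}$.
\item For every $\epsilon>\gamma$ there is a smooth $f$ with compact support such that $e^{-\lambda t}T_tf(1)-\langle\nu,f\rangle$ is not $O(e^{-\epsilon t})$.
\end{enumerate}
\end{thm}

Thus the conclusion of \cite[Theorem 1.1]{Cav20} holds for a given $\epsilon>0$ precisely when $\epsilon\le\gamma$. Part (i) also covers equal mitosis, and kernels with arbitrarily irregular behaviour at $0$.

Our second result is valid for all values of the parameters. When \eqref{balance} fails, it tells how fast the population escapes to $0$ or to $\infty$.

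\begin{thm}\label{thm2}
Assume \eqref{growth}. For every $t>0$,
\begin{equation}\label{exact}
v(t):=e^{-\lambda t}T_t(1,[1,\infty))=\frac1\delta\int_{a_+}^{a_-}\p(S_t\le at)\,da.
\end{equation}
For all $x,y>0$,
\begin{equation}\label{compare}
e^{-\lambda t}T_t(x,[y,\infty))\asymp v(t),\qquad e^{-\lambda t}T_t(x,(0,y))\asymp1-v(t).
\end{equation}
Furthermore, with $\varsigma^2=\int(\log s)^2\rho(ds)$:
\begin{enumerate}
\item if $\mu>a_-$, then $v(t)\asymp t^{-3/2}e^{-\gamma t}$;
\item if $\mu=a_-$ and $\varsigma<\infty$, then $v(t)\sim\varsigma/(\delta\sqrt{2\pi t})$;
\item if $\mu=a_+$ and $\varsigma<\infty$, then $1-v(t)\sim\varsigma/(\delta\sqrt{2\pi t})$;
\item if $\mu<a_+$ and $\Psi_+$ is finite near $\theta_+$, then $1-v(t)\asymp t^{-3/2}e^{-\gamma t}$.
\end{enumerate}
\end{thm}

Finally, the rate $\gamma$ does not require the growth to be piecewise linear. Under \eqref{moment} and \eqref{balance} one has $\theta_-<0<\theta_+$. For probability measures $m,m'$ on $(0,\infty)$, let
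\[
\mc K(m,m')=\sup_{y>0}\ \max(y^{\theta_+},y^{\theta_-})\,\big|m([y,\infty))-m'([y,\infty))\big|.
\]

\begin{thm}\label{thm3}
Assume \eqref{moment} and \eqref{balance}. Let $c$ be measurable, with $c(x)/x$ bounded away from $0$ and $\infty$, and suppose that $c(x)\ge a_-x$ for $x<1$ and $c(x)\le a_+x$ for $x\ge1$. Then
\[
\mc K(e^{-\lambda t}mT_t,\,e^{-\lambda t}m'T_t)\le e^{-\gamma t}\,\mc K(m,m'),\qquad t\ge0.
\]
There is a probability measure $\nu_c$ such that $e^{-\lambda t}T_tf(x)=\langle\nu_c,f\rangle+O(e^{-\gamma t})$ for all $x>0$ and all $f\in C^1$ with compact support. No rate larger than $\gamma$ is valid for the whole class.
\end{thm}

As in \cite{Cav20}, we work with a refracted L\'evy process. Its resolvent was computed by Kyprianou and Loeffen \cite{KL10}. Expressions through Wiener--Hopf factors appear in Zhou and Wu \cite{ZW17} and, for oscillating random walks, go back to Kemperman \cite{Kem74} and Borovkov \cite{Bor81}. We claim no novelty for the version given in Lemma \ref{resolvent}. Local limit theorems for lattice oscillating walks are proved in \cite{PPV25}. For queues and storage processes on a half-line, sharp exponential rates were obtained through stochastic monotonicity by Lund, Meyn and Tweedie \cite{LMT96}, and polynomial rates, up to factors $t^{\pm\epsilon}$, by Bre\v sar, Mijatovi\'c and Sandri\'c \cite{BMS25}. Precise tails of the relevant passage times are known for several regular classes of jump laws, see Denisov and Shneer \cite{DS13}. Here Lemma \ref{key} takes the place of such regularity assumptions.

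Section \ref{s2} collects the probabilistic tools and explains the strategy. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{s6} contains examples.

\section{Preliminaries and general strategy}\label{s2}

Suppose that $a(y)=e^{-y}c(e^y)$ is measurable and bounded away from $0$ and $\infty$. The relation $\int_x^{\chi_t(x)}dy/a(y)=t$ defines a flow $(\chi_t)_{t\in\R}$ of increasing homeomorphisms of $\R$. Let $\eta$ be the strong Markov process that follows this flow and jumps down by the jumps of $S$:
\[
d\eta_t=a(\eta_t)\,dt-dS_t.
\]
We denote by $\p_x$ its law started from $x\in\R$, and by $P_t$ its transition kernel. Two solutions driven by the same $S$ stay ordered.

Put $\Lambda=\rho((0,1))$ and $K=\Lambda-\lambda=\int s\rho(ds)$. For bounded measurable $f$, we understand $T_tf$ as the solution, bounded on bounded time intervals, of Duhamel's equation
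\[
T_tf(e^x)=e^{-Kt}f(e^{\chi_t(x)})+\int_0^te^{-Ku}\int T_{t-u}f(se^{\chi_u(x)})\,\rho(ds)\,du.
\]
It is unique by Gronwall's lemma, and conditioning on the first jump of $S$ shows that
\begin{equation}\label{repr}
e^{-\lambda t}T_tf(e^x)=\E_x[f(e^{\eta_t})].
\end{equation}
This is the representation used in \cite{Cav20}. From now on, $x$ and $y$ denote logarithms of sizes. Except in Section \ref{s5}, we assume \eqref{growth}. Then $\eta$ moves like $\eta^+_t=a_+t-S_t$ on $[0,\infty)$ and like $\eta^-_t=a_-t-S_t$ on $(-\infty,0)$.

We write $[u]_+=\max(u,0)$ and $\mc L[F](q)=\int_0^\infty e^{-qt}F(t)\,dt$. The letter $C$ stands for finite positive constants that do not depend on $t$.

Let $Z_t=at-S_t$ for a constant $a>0$, and let $\Psi(\theta)=a\theta+\int(e^{-\theta z}-1)\Pi(dz)$ be its Laplace exponent. The function $\Psi$ is lower semicontinuous, strictly convex where finite, and tends to $\infty$ at $\pm\infty$. It thus has a unique minimiser $\theta_*$, and we put $\gamma_*=-\Psi(\theta_*)$. The inverse $\Phi:[-\gamma_*,\infty)\to[\theta_*,\infty)$ of $\Psi$ is continuous, and analytic on $(-\gamma_*,\infty)$. One has $\Phi(0)>0$ if and only if $\mu>a$, and $q/\Phi(q)\to[a-\mu]_+$ as $q\downarrow0$. Set
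\[
\tau_y=\inf\{t:Z_t>y\},\qquad\sigma=\inf\{t:Z_t<0\}.
\]
We use the following classical facts, in which $q>0$ and $e_q$ is an independent exponential time of rate $q$.
\begin{enumerate}[label=(F\arabic*)]
\item $(\tau_y)_{y\ge0}$ is a subordinator killed at rate $\Phi(0)$, and $\E e^{-q\tau_y}=e^{-y\Phi(q)}$. In particular $\Phi$ is a Bernstein function \cite[Theorem VII.1]{Ber96}.
\item For $0\le\theta<\Phi(q)$, the running supremum $\overline Z$ and infimum $\underline Z$ satisfy \cite[Section 8.1]{Kyp14}
\[
\E e^{\theta\overline Z_{e_q}}=\frac{\Phi(q)}{\Phi(q)-\theta},\qquad
\E e^{\theta\underline Z_{e_q}}=\frac{q\,(\Phi(q)-\theta)}{\Phi(q)\,(q-\Psi(\theta))}.
\]
\item $\int_0^\infty e^{-qt}\,\p(Z_t\in dy,\ \sigma>t)\,dt=a^{-1}e^{-\Phi(q)y}dy$ on $[0,\infty)$ \cite[Corollary 8.8]{Kyp14}.
\item The ballot theorem \cite{Tak67}: $\p(\sigma>t\mid Z_t)=[Z_t]_+/(at)$.
\end{enumerate}
By (F3) and (F4),
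\begin{equation}\label{ballot}
a\,\p(\sigma>t)=\E[a-S_t/t]_+,\qquad\mc L[a\,\p(\sigma>\cdot)]=1/\Phi.
\end{equation}
For $Z=\eta^\pm$ these objects are denoted by $\Phi_\pm$, $\tau^\pm_y$ and $\sigma^\pm$. We also need a standard consequence of exponential tilting.

\begin{lem}\label{tilt}
If $\theta_*\ne0$, then
\[
t^{-1}\E\big[|Z_t|;\ \theta_*Z_t>0\big]\le Ct^{-3/2}e^{-\gamma_*t},\qquad t\ge1.
\]
If moreover $\Psi$ is finite near $\theta_*$, which is automatic when $\theta_*>0$, then there is $r>0$ such that, for large $t$,
\[
t^{-1}\E\big[|Z_t|;\ \theta_*Z_t>0,\ |Z_t|\le r\big]\ge C^{-1}t^{-3/2}e^{-\gamma_*t}.
\]
\end{lem}

\begin{proof}
Under $\p^*$, let $S$ have the finite L\'evy measure $e^{-\theta_*z}\Pi(dz)$. For $F\ge0$,
\[
\E F(Z_t)=e^{-\gamma_*t}\,\E^*[e^{-\theta_*Z_t}F(Z_t)].
\]
A sum of $n$ i.i.d.\ non-degenerate variables gives mass at most $Cn^{-1/2}$ to every interval of length one \cite[Chapter 2]{Pet95}. Hence $\p^*(k\le|Z_t|\le k+1)\le Ct^{-1/2}$ for all $k$. The first bound follows since $\sum_k(k+1)e^{-|\theta_*|k}<\infty$.

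Under the additional assumption, $Z$ is centred and has all moments under $\p^*$. Apply the Berry--Esseen theorem to $Z_t$, written as a sum of $\lceil t\rceil$ i.i.d.\ terms. This gives $C_1,C_2>0$, independent of $r$, such that for both signs
\[
\liminf_{t\to\infty}t^{1/2}\,\p^*(1\le\pm Z_t\le r)\ge C_1(r-1)-C_2.
\]
It remains to fix $r$ large.
\end{proof}

The next lemma describes $\eta$ at an exponential time.

\begin{lem}\label{resolvent}
Let $q>0$ and write $\Phi_\pm=\Phi_\pm(q)$. Then
\begin{equation}\label{res}
\int_0^\infty e^{-qt}P_t(0,dy)\,dt=\frac{\Phi_+-\Phi_-}{\delta\,\Phi_-}\,e^{-\Phi_+y}\,dy\qquad\text{on }[0,\infty).
\end{equation}
Under $\p_0$, the variable $\eta_{e_q}$ is distributed as the sum of independent copies of $\overline{\eta}^+_{e_q}$ and $\underline{\eta}^-_{e_q}$.
\end{lem}

\begin{proof}
Each sojourn of $\eta$ in $[0,\infty)$ starts from $0$ and is a copy of $\eta^+$ killed at $\sigma^+$. By (F3) and the strong Markov property, the left side of \eqref{res} equals $Ae^{-\Phi_+y}dy$ for some finite $A=A(q)$. Therefore $F(\theta)=\int_0^\infty e^{-qt}\E_0e^{\theta\eta_t}dt$ is finite for $0\le\theta<\Phi_+$. Since $\eta_t\le a_-t$, Dynkin's formula applies and gives
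\[
\E_0e^{\theta\eta_t}=1+\int_0^t\Big(\Psi_-(\theta)\,\E_0e^{\theta\eta_u}-\delta\theta\,\E_0[e^{\theta\eta_u};\eta_u\ge0]\Big)du.
\]
Taking Laplace transforms,
\[
(q-\Psi_-(\theta))F(\theta)=1-\frac{\delta\theta A}{\Phi_+-\theta}.
\]
As $0<\Phi_-<\Phi_+$, we may choose $\theta=\Phi_-$, which determines $A$ and proves \eqref{res}. Substituting this value, we find for $0\le\theta<\Phi_-$
\[
qF(\theta)=\frac{\Phi_+}{\Phi_+-\theta}\cdot\frac{q\,(\Phi_--\theta)}{\Phi_-\,(q-\Psi_-(\theta))}.
\]
The second claim follows from (F2), because a law is determined by its moment generating function on an interval.
\end{proof}

Integrating \eqref{res} gives $\mc L[\delta v]=1/\Phi_--1/\Phi_+$. The function $v(t)=\p_0(\eta_t\ge0)$ is right-continuous, so \eqref{ballot} yields, for every $t>0$,
\begin{equation}\label{vformula}
\delta v(t)=a_-\p(\sigma^->t)-a_+\p(\sigma^+>t)=\E[a_--S_t/t]_+-\E[a_+-S_t/t]_+ .
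\end{equation}

The strategy for Theorem \ref{thm1} is as follows. Inverting Lemma \ref{resolvent} in time, we bound the distance to equilibrium by the tail of $G^++G^-$, where $G^+$ is the time of the supremum of $\eta^+$ and $G^-$ is the time of the infimum of an independent $\eta^-$. The main step is to compare the tail of $G^-$ with $D$. This comparison also shows that the property of having a tail $O(D)$ is preserved by independent sums, which takes care of general starting points. The lower bound comes from \eqref{vformula}, together with a monotone coupling that rules out cancellation between its two terms.

\section{Proof of Theorem \ref{thm1}}\label{s3}

Up to and including Lemma \ref{return} we assume \eqref{balance}. Put $b=a_--\mu>0$ and $\beta=\Phi_+(0)>0$. Letting $q\downarrow0$ in \eqref{ballot} gives $\p(\sigma^+=\infty)=0$ and $\p(\sigma^-=\infty)=b/a_-$. Hence $D=D_++D_-$, where
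\begin{equation}\label{Dpm}
\begin{aligned}
D_+(t)&=\E[a_+-S_t/t]_+=a_+\,\p(\sigma^+>t),\\
D_-(t)&=\E[S_t/t-a_-]_+=a_-\,\p(t<\sigma^-<\infty).
\end{aligned}
\end{equation}
Both functions are positive, bounded and right-continuous, and they decrease to $0$. Their Laplace transforms are $1/\Phi_+(q)$ and $1/\Phi_-(q)-b/q$.

Since $\Psi_+'(0+)<0<\Psi_-'(0+)$, we have $\theta_+>0$, $\gamma_+>0$ and $\theta_-\le0$. Each of the conditions $\theta_-<0$ and $\gamma_->0$ is equivalent to $\Psi_-$ being finite at some negative point, that is, to \eqref{moment}. Lemma \ref{tilt} gives
\begin{equation}\label{Dbounds}
D_+(t)\asymp t^{-3/2}e^{-\gamma_+t},\qquad D_-(t)=O(t^{-3/2}e^{-\gamma_-t})\ \text{ if }\gamma_->0.
\end{equation}
In all cases,
\begin{equation}\label{cramer}
t^{-1}\log D_-(t)\to-\gamma_-.
\end{equation}
Indeed, the upper bound follows from \eqref{Dbounds}, or from boundedness if $\gamma_-=0$. For the lower bound, let $k=\lfloor t\rfloor$. By independence of the increments,
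\[
D_-(t)\ge D_-(k+1)\ge\frac{D_-(1)}{k+1}\,\p(S_k\ge a_-k).
\]
Cram\'er's theorem on $\R$, which needs no exponential moment \cite[Corollary 2.2.19]{DZ98}, states that $k^{-1}\log\p(S_k\ge a_-k)\to\inf_{\theta\le0}\Psi_-(\theta)=-\gamma_-$.

Take independent versions of $\eta^+$ and $\eta^-$. Let $M_t=\overline\eta^+_t$, which is continuous in $t$, and $G^+=\inf\{t:M_t=M_\infty\}$. Then $G^+$ is the value of the subordinator $\tau^+$ just before it is killed. By (F1),
\[
\E e^{-qG^+}=\int_0^\infty\beta e^{-\beta y}e^{-y(\Phi_+(q)-\beta)}dy=\frac\beta{\Phi_+(q)},
\]
so that
\begin{equation}\label{Gplus}
\p(G^+\in dt)=\beta D_+(t)\,dt.
\end{equation}
For $\eta^-$, define the ladder times $\sigma_0=0$ and $\sigma_{n+1}=\inf\{t>\sigma_n:\eta^-_t<\eta^-_{\sigma_n}\}$. The last index $N$ with $\sigma_N<\infty$ is geometric. Put $I_n=\eta^-_{\sigma_n}$ for $n\le N$, and $G^-=\sigma_N$. By the strong Markov property and \eqref{ballot},
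\begin{equation}\label{Gminus}
\p(G^-\in dt)=\frac b{a_-}\sum_{n\ge0}\p(\sigma_n\in dt),\qquad
\E e^{-qG^-}=\frac{b/a_-}{1-\E e^{-q\sigma^-}}=\frac{b\,\Phi_-(q)}q .
\end{equation}
Let $\bar\nu$ be the law of $M_\infty+I_N$, and let $\nu$ be its image under the exponential map.

\begin{lem}\label{upper0}
For every $t\ge0$,
\[
\|P_t(0,\cdot)-\bar\nu\|\le\frac{4a_-}b\,\p(G^++G^->t).
\]
\end{lem}

\begin{proof}
Let $f$ be continuous with $|f|\le1$. Define random functions by $f_0=f$ and $f_n(y)=f(y+I_n)-f(y+I_{n-1})$ for $1\le n\le N$. We claim that
\begin{equation}\label{inversion}
\E_0f(\eta_t)=\E\sum_{n=0}^N\1_{\{\sigma_n\le t\}}f_n(M_{t-\sigma_n}).
\end{equation}
Both sides are bounded and right-continuous in $t$, because $\E N<\infty$. Let $e_q,e'_q$ be independent exponential times. The integral of the right side against $qe^{-qt}dt$ is
\[
\E\sum_{n=0}^Ne^{-q\sigma_n}f_n(M_{e_q})=\E\sum_{n=0}^N\1_{\{\sigma_n\le e_q'\}}f_n(M_{e_q})=\E f\big(M_{e_q}+\underline\eta^-_{e_q'}\big).
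\]
This equals $\E_0f(\eta_{e_q})$ by Lemma \ref{resolvent}, and \eqref{inversion} follows.

On the other hand, $\langle\bar\nu,f\rangle=\E\sum_{n=0}^Nf_n(M_\infty)$. The $n$-th terms of the two sums agree when $\sigma_n+G^+\le t$, and otherwise differ by at most $4$. Hence
\[
|\E_0f(\eta_t)-\langle\bar\nu,f\rangle|\le4\sum_{n\ge0}\p(t<\sigma_n+G^+<\infty),
\]
and we conclude by \eqref{Gminus}.
\end{proof}

We come to the main step. We prove it by showing that a certain Laplace transform is completely monotone.

\begin{lem}\label{key}
For every $t>0$,
\[
\frac{D_-(t)}{a_-}\le\p(G^->t)\le\frac{4D_-(t)}b .
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{Dpm}, since $G^-\ge\sigma^-$ when $\sigma^-<\infty$. For the second, write $\Psi=\Psi_-$, $\Phi=\Phi_-(q)$ and
\[
g=\frac{b\,\Phi_-(q)}q,\qquad\ell=b\,\Phi_-'(q),\qquad q>0.
\]
These two functions are completely monotone, by \eqref{Gminus} and (F1), and they satisfy $qg'=\ell-g$. Differentiating $\mc L[\p(G^->\cdot)]=(1-g)/q$ and $\mc L[D_-]=1/\Phi-b/q$, we get
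\[
\mc L\big[t\,\p(G^->t)\big]=\frac{1-2g+\ell}{q^2},\qquad
\mc L\big[tD_-(t)/b\big]=\frac{\ell g^{-2}-1}{q^2}.
\]
Let $\Delta(t)=t\,\big(4D_-(t)/b-\p(G^->t)\big)$. Then
\begin{equation}\label{algebra}
q^2\mc L[\Delta]=\frac{4\ell}{g^2}-\ell+2g-5
=\frac{2(1-g)^2}g+\ell\Big(\frac2g+1\Big)\Big(\frac2g-1-\frac1\ell\Big),
\end{equation}
as one checks by expanding the last expression.

Now introduce, for $\theta>0$,
\[
w(\theta)=\frac{\Psi(\theta)-b\theta}{\theta^2}=\int\frac{e^{-\theta z}-1+\theta z}{\theta^2}\,\Pi(dz)=\int_0^\infty e^{-\theta y}\int[z-y]_+\,\Pi(dz)\,dy.
\]
The last formula shows that $w$ and $-w'$ are completely monotone. The first gives
\[
-w'(\theta)=\theta^{-2}\big(2\Psi(\theta)/\theta-b-\Psi'(\theta)\big).
\]
At $\theta=\Phi$ we have $\theta=qg/b$, $\Psi(\theta)/\theta=b/g$ and $\Psi'(\theta)=b/\ell$. Therefore
\[
\frac{1-g}q=\frac{g^2\,w(\Phi)}{b^2},\qquad
\frac1{q^2}\Big(\frac2g-1-\frac1\ell\Big)=\frac{g^2\,(-w'(\Phi))}{b^3}.
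\]
Inserting these identities in \eqref{algebra}, we obtain
\[
\mc L[\Delta]=\frac2{b^4}\,g^3\,w(\Phi)^2+\frac1{b^3}\,\ell\,g\,(2+g)\,\big(-w'(\Phi)\big).
\]
Complete monotonicity is preserved by sums, by products and by composition with the Bernstein function $\Phi_-$. By Bernstein's theorem, $\mc L[\Delta]$ is thus the Laplace transform of a positive measure (see \cite[Section XIII.4]{Fel71} for these facts). By uniqueness, $\Delta\ge0$ almost everywhere, and then everywhere by right-continuity.
\end{proof}

Call a random variable $V\ge0$ \emph{admissible} if $\p(V>t)=O(D(t))$. Constants are admissible. So is $G^+$, by \eqref{Dbounds} and \eqref{Gplus}, and so is $G^-$, by Lemma \ref{key}. We shall use the following remark, which is proved by conditioning on $U$: if $U$ is independent of $V$ and of $W$, then
\begin{equation}\label{domination}
\p(V>\cdot)\le C\,\p(W>\cdot)\text{ on }\R\quad\Longrightarrow\quad\p(U+V>\cdot)\le C\,\p(U+W>\cdot)\text{ on }\R.
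\end{equation}

\begin{lem}\label{sums}
The sum of two independent admissible variables is admissible.
\end{lem}

\begin{proof}
By two applications of \eqref{domination}, it suffices to find one variable $W\ge0$ such that $\p(W>t)\asymp D(t)$ and $W+W'$ is admissible, where $W'$ is an independent copy.

Suppose that $\gamma_-\ge\gamma_+$. By \eqref{Dbounds}, $D(t)\asymp\varphi(t):=(1+t)^{-3/2}e^{-\gamma_+t}$. Let $W$ have density proportional to $\varphi$ on $[0,\infty)$. Its tail has the order of $\varphi$, because $\gamma_+>0$. Splitting the convolution integral at $t/2$ gives $\varphi*\varphi\le C\varphi$, as required.

Suppose that $\gamma_-<\gamma_+$. Then $D\asymp D_-$ by \eqref{Dbounds} and \eqref{cramer}. Let $W$ have the law of $\sigma^-$ given $\sigma^-<\infty$, so that $\p(W>t)=D_-(t)/\mu$. By Lemma \ref{key},
\[
(\mu/a_-)^2\,\p(W+W'>t)=\p(t<\sigma_2<\infty)\le\p(G^->t)\le4D_-(t)/b.\qedhere
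\]
\end{proof}

To treat other starting points, let
\[
J=\inf\{t\ge0:\eta_t<0\},\qquad H=\inf\{t>J:\eta_t=0\}.
\]

\begin{lem}\label{return}
For every $r>0$, $\sup_{|x|\le r}\p_x(H>t)=O(D(t))$.
\end{lem}

\begin{proof}
Let $B$ have law $\Lambda^{-1}\int\p(\tau_z^-\in\cdot)\,\Pi(dz)$. By (F1),
\[
\mc L[\Lambda\,\p(B>\cdot)](q)=\frac1q\int\big(1-e^{-z\Phi_-(q)}\big)\Pi(dz)=\frac{a_-\Phi_-(q)}q-1.
\]
Comparing with \eqref{Gminus}, we see that the law of $G^-$ has the non-increasing density $(b\Lambda/a_-)\,\p(B>t)$ on $(0,\infty)$. Hence $\p(B>t+1)\le C\,\p(G^->t)$. Since $G^-+1$ is admissible by Lemma \ref{sums}, so is $B$.

Choose $z>0$ with $\Pi([z,\infty))>0$. Then $\p(\tau^-_z>t)\le C\,\p(B>t)$. By (F1) and Lemma \ref{sums}, $\tau^-_{nz}$ is admissible for every integer $n$, and therefore so is $\tau^-_r$. This settles the case $-r\le x<0$, where $H$ has the law of $\tau^-_{|x|}\le\tau_r^-$.

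Let $0\le x\le r$. Started from $0$, the process reaches $x$ without jumping with probability $e^{-\Lambda x/a_+}$. Hence $\p_x(J\ge u)\le e^{\Lambda r/a_+}\p(\sigma^+\ge u)$, and in particular $J<\infty$ almost surely. The depth $|\eta_J|$ is at most the jump of $S$ at time $J$. The strong Markov property at $J$, the compensation formula and \eqref{Gplus} thus give
\[
\p_x(H>t)\le\int_0^\infty\p_x(J\ge u)\int\p(u+\tau_z^->t)\,\Pi(dz)\,du\le\frac{\Lambda e^{\Lambda r/a_+}}{a_+\beta}\,\p(G^++B>t),
\]
with $B$ independent of $G^+$. Lemma \ref{sums} concludes the proof.
\end{proof}

The last lemma deals with compactly supported test functions. It does not assume \eqref{balance}. Let $f\ge0$ be continuous and non-zero, with compact support in the half-line $(0,\infty)$ of the logarithmic scale, and let $\hat f(\theta)=\int e^{-\theta y}f(y)\,dy$. Denote by $U(q)$ and $U_1(q)$ the Laplace transforms of $\E_0f(\eta_t)$ and $\E_0f(\eta_t-1)$. By \eqref{res}, for $q>0$,
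\begin{equation}\label{Uformula}
\delta\,\Phi_-\,U=(\Phi_+-\Phi_-)\,\hat f(\Phi_+),\qquad U_1=e^{-\Phi_+}\,U.
\end{equation}

\begin{lem}\label{singular}
If $\epsilon>\gamma$, then $U$ and $U_1$ do not both extend meromorphically to $\{\Re q>-\epsilon\}$.
\end{lem}

\begin{proof}
Suppose that they do. By analytic continuation, \eqref{Uformula} holds on $(-\gamma,\infty)$, away from poles. The meromorphic function $U_1/U$ then has the finite non-zero limit $e^{-\Phi_+(-\gamma)}$ as $q\downarrow-\gamma$, so it is holomorphic and non-zero at $-\gamma$. Hence $\Phi_+$ continues analytically to a neighbourhood of $-\gamma$. Next,
\[
\Phi_-=\frac{\Phi_+\hat f(\Phi_+)}{\delta U+\hat f(\Phi_+)}
\]
continues meromorphically to such a neighbourhood; the denominator is not identically zero, since the numerator is not. As $\Phi_-$ has a finite limit at $-\gamma$, it is also analytic there.

Choose the sign for which $\gamma_\pm=\gamma$, and write $a,\Psi,\Phi,\theta_*$ for the corresponding objects. Since $\Psi'\le a$, we have $\Phi'(-\gamma)\ge1/a$. The local inverse of $\Phi$ is therefore an analytic continuation of $\Psi$ to a neighbourhood of $\theta_*$, with positive derivative at $\theta_*$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid41}. Applied to $\Pi$, this shows that $\Psi$ itself is finite near $\theta_*$. Thus $\Psi'(\theta_*)>0$ at an interior minimum, which is absurd.
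\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume \eqref{balance}. By \eqref{repr},
\[
d_R(t)=\sup_{|x|\le\log R}\|P_t(x,\cdot)-\bar\nu\|.
\]

(i) The strong Markov property at $H$ and Lemma \ref{upper0} give
\[
\|P_t(x,\cdot)-\bar\nu\|\le\frac{4a_-}b\,\p_x(H+G^++G^->t),
\]
with independent summands. By Lemma \ref{return}, the tails of $H$ for $|x|\le\log R$ are all bounded by the tail of a single admissible variable. Lemma \ref{sums} and \eqref{domination} then yield $d_R(t)=O(D(t))$. In particular \eqref{malthus} holds with $\alpha=\lambda$ and $h=1$.

For the lower bound, \eqref{vformula} reads $\delta v(t)=b+D_-(t)-D_+(t)$. Thus $\bar\nu([0,\infty))=b/\delta$ and
\begin{equation}\label{low1}
|D_-(t)-D_+(t)|\le\delta\,d_R(t).
\end{equation}
Next, let $x=\log R$, take $r$ from Lemma \ref{tilt} applied to $\eta^+$, and set $f(y)=\min([y]_+,r+x)$. Run two copies of $\eta$, from $0$ and from $x$, with the same $S$. They stay ordered, and $f$ is non-decreasing. If the lower copy stays in $[0,\infty)$ up to time $t$ and ends in $[0,r]$, then the two values of $f$ differ by exactly $x$. By (F4), Lemma \ref{tilt} and \eqref{Dbounds}, for large $t$,
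\begin{align*}
2(r+x)\,d_R(t)&\ge\E_xf(\eta_t)-\E_0f(\eta_t)\ge x\,\p(\sigma^+>t,\ \eta_t^+\le r)\\
&=\frac x{a_+t}\,\E[\eta_t^+;\ 0<\eta_t^+\le r]\ge C^{-1}D_+(t).
\end{align*}
Since $D\le2D_++|D_--D_+|$, this and \eqref{low1} give $D(t)=O(d_R(t))$.

(ii) and (iii) follow from (i), \eqref{Dbounds}, \eqref{cramer} and the equivalence of \eqref{moment} with $\gamma_->0$. When $\Psi_-$ is finite near $\theta_-$, we have $\theta_-<0$, and we also use the lower bound of Lemma \ref{tilt} for $\eta^-$.

(iv) Take a smooth $f$ as in Lemma \ref{singular}. If the error were $O(e^{-\epsilon t})$ for both $f$ and $f(\cdot-1)$, then $U$ and $U_1$ would be meromorphic on $\{\Re q>-\epsilon\}$, which the lemma excludes.

It remains to show that \eqref{malthus} implies \eqref{balance}. Assume \eqref{malthus} and put $\kappa=\alpha-\lambda$. There is a continuous $f\ge0$ with compact support in $\R$ such that $e^{-\kappa t}\E_0f(\eta_t)$ has a limit $l>0$. In particular $\kappa\le0$. Since
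\[
\E_0\big[f(\chi_{-u}(\eta_{t+u}))\big]\ge e^{-\Lambda u}\,\E_0f(\eta_t),
\]
we may replace $f$ by $f\circ\chi_{-u}$ with $u$ large, and so assume that its support lies in $(0,\infty)$. Then $U$ and $U_1$ are holomorphic on $\{\Re q>\kappa\}$, and $(q-\kappa)U(q)\to l>0$ as $q\downarrow\kappa$. Lemma \ref{singular} forces $\kappa\ge-\gamma$, so \eqref{Uformula} holds on $(\kappa,\infty)$.

If $\kappa<0$, then $\Phi_-(\kappa)\neq0$ because $\Psi_-(0)=0$. By \eqref{Uformula}, $U$ would stay bounded as $q\downarrow\kappa$, a contradiction. Therefore $\kappa=0$ and
\[
0<l=\delta^{-1}\,[a_--\mu]_+\,\big(\Phi_+(0)-\Phi_-(0)\big)\,\hat f(\Phi_+(0)).
\]
This requires $\mu<a_-$ and $\Phi_+(0)>0$, which is \eqref{balance}.
\end{proof}

\section{Escape of the population}\label{s4}

In this section \eqref{balance} is not assumed. Formula \eqref{exact} is a rewriting of \eqref{vformula}. To pass to other initial sizes and thresholds, we need to control time shifts.

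\begin{lem}\label{shift}
For every $u>0$, we have $v(t+u)=O(v(t))$ and $1-v(t+u)=O(1-v(t))$.
\end{lem}

\begin{proof}
Since $\p(\sigma^+>t)\le\p(\sigma^->t)$, formula \eqref{vformula} gives
\begin{equation}\label{vsigma}
\p(\sigma^->t)\le v(t)\le\frac{a_-}\delta\,\p(\sigma^->t),
\end{equation}
and the first claim follows.

Let $N_t$ be the number of jumps of $S$ up to time $t$, and let $k>0$. For $n\le kt$,
\[
\p(N_{t+u}=n)\le(1+u/t)^n\,\p(N_t=n)\le e^{ku}\,\p(N_t=n).
\]
Hence, for $a\in[a_+,a_-]$,
\[
\p(S_{t+u}>a(t+u))\le e^{ku}\,\p(S_t>at)+\p(N_{t+u}>kt).
\]
The last term is at most $e^{-kt+\Lambda(e-1)(t+u)}$, while $\p(S_t>at)\ge\p(S_1>2a_-)^t$ for $t\ge1$. For a large fixed $k$, the right side is thus at most $C\,\p(S_t>at)$, uniformly in $a$ and $t\ge1$. We conclude by integrating over $a$ and using \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $x,y\in\R$ and $u>(|x|+|y|)/a_+$. If $S$ has no jump during a time interval of length $u$, then $\eta$ rises by at least $|x|+|y|$. Impose this on an initial and a final interval. Monotonicity in the starting point gives
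\[
\p_x(\eta_{t+2u}\ge y)\ge e^{-2\Lambda u}v(t),\qquad v(t+2u)\ge e^{-2\Lambda u}\,\p_x(\eta_t\ge y).
\]
With Lemma \ref{shift}, this proves the first half of \eqref{compare}. The second half is obtained in the same way, by requiring $S$ to increase by at least $a_-u+|x|+|y|$ on each of the two intervals.

(i) Here $\theta_->0$, so $\gamma_+\ge-\Psi_+(\theta_-)=\gamma_-+\delta\theta_->\gamma_-$. The claim follows from \eqref{vsigma}, \eqref{ballot} and Lemma \ref{tilt}.

(ii) By \eqref{vformula}, $\delta v(t)=\E[\mu-S_t/t]_+-\E[\mu-S_t/t-\delta]_+$. The first term is equivalent to $\varsigma/\sqrt{2\pi t}$, by the central limit theorem and boundedness in $L^2$. The second is at most $\varsigma^2/(4\delta t)$, because $[z-\delta]_+\le z^2/(4\delta)$.

(iii) The same argument applies to
\begin{equation}\label{oneminusv}
\delta(1-v(t))=\E[S_t/t-a_+]_+-\E[S_t/t-a_-]_+ .
\end{equation}

(iv) Here $\theta_+<0$, so $\gamma_-\ge\gamma_+-\delta\theta_+>\gamma_+$ and $\theta_-<0$. By Lemma \ref{tilt}, the first term in \eqref{oneminusv} has order $t^{-3/2}e^{-\gamma_+t}$ and the second is negligible.
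\end{proof}

\section{General growth rates}\label{s5}

Working with distribution functions to obtain explicit rates is an idea of Perthame and Ryzhik \cite{PR05} and Lauren\c cot and Perthame \cite{LP09}. We implement it through Siegmund's duality \cite{Sie76}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $V(y)=\min(e^{-\theta_+y},e^{-\theta_-y})$. In the logarithmic scale,
\[
\mc K(m,m')=\sup_{y\in\R}\frac{|(m-m')([y,\infty))|}{V(y)}.
\]
Fix $t$. Given $S$, the map $\eta_0\mapsto\eta_t$ is an increasing homeomorphism of $\R$. Its inverse sends $y$ to $\hat\eta_t$, where $\hat\eta$ starts from $y$, follows the flow $\chi$ backwards, and jumps up by the jumps of $S$ read backwards from time $t$. These jumps form again a compound Poisson process with L\'evy measure $\Pi$. We thus have
\begin{equation}\label{dual}
(m-m')P_t([y,\infty))=\E\big[(m-m')([\hat\eta_t,\infty))\big].
\end{equation}

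Let $x\ne0$, and let $\pm$ be the sign of $x$. Then $V(x)=e^{-\theta_\pm x}$ and $V(x+z)\le e^{-\theta_\pm z}V(x)$. The assumption on $c$ gives $a(x)\theta_\pm\le a_\pm\theta_\pm$. Consequently
\[
-a(x)V'(x)+\int\big(V(x+z)-V(x)\big)\Pi(dz)\le\Psi_\pm(\theta_\pm)V(x)\le-\gamma V(x).
\]
The function $V$ is bounded and Lipschitz, and $\hat\eta$ spends no time at $0$. Dynkin's formula therefore gives $\E V(\hat\eta_t)\le e^{-\gamma t}V(y)$. Together with \eqref{dual}, this is the contraction.

Let $\mc M$ be the set of probability measures on $\R$ at finite $\mc K$-distance from the Dirac mass at $0$. It contains every Dirac mass, and it is complete for $\mc K$, since a uniform limit of distribution functions is a distribution function. Under $\p_0$ we have $-S_t\le\eta_t\le Ct$, and $\E e^{-\theta_-S_t}<\infty$. Markov's inequality shows that $P_t(0,\cdot)\in\mc M$, so $P_t$ maps $\mc M$ into itself. The commuting strict contractions $P_t$, $t>0$, have a common fixed point $\bar\nu_c\in\mc M$. Then $\mc K(P_t(x,\cdot),\bar\nu_c)=O(e^{-\gamma t})$, and an integration by parts gives the claim for $C^1$ test functions.

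The class contains the growth rate \eqref{growth}, so the last assertion follows from Theorem \ref{thm1}(iv).
\end{proof}

\section{Examples}\label{s6}

We assume \eqref{growth} and \eqref{balance}.

\paragraph{Power kernels.} Let $\rho(ds)=s^{p-1}ds$ with $p>0$; the case $p\ge1$ is the example of \cite[Section 5]{Cav20}. Then $\mu=p^{-2}$ and $\Psi_\pm(\theta)=a_\pm\theta+(\theta+p)^{-1}-p^{-1}$ for $\theta>-p$. The minimisers $\theta_\pm=a_\pm^{-1/2}-p$ are interior to this domain, so
\[
d_R(t)\asymp t^{-3/2}e^{-\gamma t},\qquad\gamma=\frac1p\min\Big\{(1-p\sqrt{a_+})^2,\ (p\sqrt{a_-}-1)^2\Big\}.
\]

\paragraph{Equal mitosis.} Let $\rho$ be a mass $2K$ at $s=1/2$. Then $\lambda=K$, $\mu=2K\log2$ and $\Psi_\pm(\theta)=a_\pm\theta+2K(2^{-\theta}-1)$. With $u_\pm=a_\pm/\mu$,
\[
d_R(t)\asymp t^{-3/2}e^{-\gamma t},\qquad\gamma=2K\min_\pm\,(1-u_\pm+u_\pm\log u_\pm).
\]

\paragraph{A kernel without negative moments.} Let $\rho(ds)=p\,s^{-1}(1-\log s)^{-p-1}ds$ with $p>1$. Then $\Pi((z,\infty))=(1+z)^{-p}$ and $\mu=1/(p-1)$. For such regularly varying jumps, $\p(S_t-\mu t>y)\sim t\,\Pi((y,\infty))$ as $t\to\infty$, uniformly in $y\ge\epsilon t$, for each $\epsilon>0$ \cite{KM97}. Therefore
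\[
D_-(t)=\frac1t\int_{bt}^\infty\p(S_t-\mu t>y)\,dy\sim\frac{(bt)^{1-p}}{p-1}.
\]
The Malthusian behaviour holds, with $d_R(t)\asymp t^{1-p}$. Formula \eqref{vformula} gives the constant for the proportion of large particles:
\[
e^{-\lambda t}T_t(1,[1,\infty))-\frac{a_--\mu}{a_--a_+}\sim\frac{\big((a_--\mu)t\big)^{1-p}}{(p-1)(a_--a_+)}.
\]

\begin{thebibliography}{99}\small
\bibitem{Ber96} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Ber19} J. Bertoin. On a Feynman--Kac approach to growth-fragmentation semigroups and their asymptotic behaviors. \emph{J. Funct. Anal.} 277, 2019.
\bibitem{BW16} J. Bertoin and A. R. Watson. Probabilistic aspects of critical growth-fragmentation equations. \emph{Adv. Appl. Probab.} 48A, 2016.
\bibitem{BW18} J. Bertoin and A. R. Watson. A probabilistic approach to spectral analysis of growth-fragmentation equations. \emph{J. Funct. Anal.} 274, 2018.
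\bibitem{Bor81} A. A. Borovkov. A limit distribution for an oscillating random walk. \emph{Theory Probab. Appl.} 25, 1981.
\bibitem{BMS25} M. Bre\v sar, A. Mijatovi\'c and N. Sandri\'c. Stability of storage processes with general release rates. arXiv:2511.14379.
\bibitem{CGY21} J. A. Ca\~nizo, P. Gabriel and H. Yolda\c s. Spectral gap for the growth-fragmentation equation via Harris's theorem. \emph{SIAM J. Math. Anal.} 53, 2021.
\bibitem{Cav20} B. Cavalli. On a family of critical growth-fragmentation semigroups and refracted L\'evy processes. \emph{Acta Appl. Math.} 166, 2020. arXiv:1812.07951.
\bibitem{Cav21} B. Cavalli. A probabilistic view on the long-time behaviour of growth-fragmentation semigroups with bounded fragmentation rates. \emph{ESAIM Probab. Stat.} 25, 2021.
\bibitem{DZ98} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
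\bibitem{DS13} D. Denisov and V. Shneer. Asymptotics for first-passage times of L\'evy processes and random walks. \emph{J. Appl. Probab.} 50, 2013.
\bibitem{DE16} M. Doumic and M. Escobedo. Time asymptotics for a critical case in fragmentation and growth-fragmentation equations. \emph{Kinet. Relat. Models} 9, 2016.
\bibitem{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{Kem74} J. H. B. Kemperman. The oscillating random walk. \emph{Stochastic Process. Appl.} 2, 1974.
\bibitem{KM97} C. Kl\"uppelberg and T. Mikosch. Large deviations of heavy-tailed random sums with applications in insurance and finance. \emph{J. Appl. Probab.} 34, 1997.
\bibitem{Kyp14} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.
\bibitem{KL10} A. E. Kyprianou and R. L. Loeffen. Refracted L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 2010.
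\bibitem{LP09} P. Lauren\c cot and B. Perthame. Exponential decay for the growth-fragmentation/cell-division equation. \emph{Commun. Math. Sci.} 7, 2009.
\bibitem{LMT96} R. B. Lund, S. P. Meyn and R. L. Tweedie. Computable exponential convergence rates for stochastically ordered Markov processes. \emph{Ann. Appl. Probab.} 6, 1996.
\bibitem{MS16} S. Mischler and J. Scher. Spectral analysis of semigroups and growth-fragmentation equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33, 2016.
\bibitem{PPV25} M. Peign\'e, C. Pham and T. D. Vo. A local limit theorem for lattice oscillating random walks. arXiv:2509.15647.
\bibitem{PR05} B. Perthame and L. Ryzhik. Exponential decay for the fragmentation or cell-division equation. \emph{J. Differential Equations} 210, 2005.
\bibitem{Pet95} V. V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{SW26} R. J. Samanta and A. R. Watson. Long-term behaviour of refracted L\'evy processes in a half-line. arXiv:2609.29326.
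\bibitem{Sie76} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 1976.
\bibitem{Tak67} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\bibitem{VW} D. Villemonais and A. R. Watson. A quasi-stationary approach to the long-term asymptotics of the growth-fragmentation equation. \emph{Ann. Appl. Probab.}, 2025. arXiv:2202.12553.
\bibitem{Wid41} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\bibitem{ZW17} J. Zhou and L. Wu. The distribution of refracted L\'evy processes with jumps having rational Laplace transforms. \emph{J. Appl. Probab.} 54, 2017.
\end{thebibliography}

\end{document}
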